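\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\SmIm}{\mathrm{SmIm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Bounded branching and finite jet determination \\ in calibrated geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

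\begin{document}
\maketitle

\begin{abstract}
We show that the finiteness properties in Liouville's theorem hold for Smith immersions of dimension $k\geq3$ into every calibrated manifold. A Smith immersion is determined by a finite jet at any point where its differential is nonzero, and on an open dense set the order of this jet depends only on the dimensions. The order of a branch point is also bounded in terms of the dimensions alone, as is the growth order of an entire conformal curve of polynomial growth. As a consequence, we obtain a finite-dimensional form of the calibrated Montel theorem.

The main tool is a degree bound for harmonic polynomial maps between spheres. It implies that only finitely many round spheres of dimension at least two admit isometric minimal immersions into a given unit sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic function can vanish to any order, a polynomial can have any degree, and neither is determined by a finite jet. Conformal maps in higher dimensions behave very differently.

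\begin{thm}[Liouville]
Let $k\geq3$. Every nonconstant conformal map from a domain in $\R^k$ into $\R^k$ is the restriction of a M\"obius transformation.
\end{thm}

In particular, such maps have no branch points, are determined by their $2$-jets at one point, and form a finite-dimensional family. The entire ones grow linearly.

Smith immersions include both holomorphic curves and conformal maps. Much of their theory follows the holomorphic model. There is a bubble tree compactness theorem \cite{CKM}, a Kobayashi--Royden metric \cite{BIM}, and a Brody theorem \cite{IPim}, and Iliashenko--Karigiannis--Madnick \cite{IKM} proved analogues of the theorems of Montel, Royden, and Kiernan.

Ikonen--Pankka \cite{IP} asked when the other model applies. They proved that Liouville's theorem holds as stated for a generic constant-coefficient calibration, but fails for the special Lagrangian, associative, and Cayley calibrations. Ikonen \cite{Iko26} then found associative and coassociative examples with branch points. It is therefore natural to ask what remains of Liouville's theorem for an arbitrary calibration.

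\subsection{Main results}

Let $(\Sigma^k,g)$ and $(X^n,h)$ be smooth Riemannian manifolds with $3\leq k\leq n$. We write $\cH(\Sigma,X)$ for the set of $C^1$ maps $f\colon\Sigma\to X$ that are weakly conformal and $k$-harmonic:
\[
f^*h=\lambda^2g \ \text{ for some } \lambda\geq0,\qquad \Div(|df|^{k-2}df)=0\ \text{ weakly}.
\]
A point is \emph{regular} if $\lambda>0$ there, and \emph{critical} otherwise. If $\Sigma$ is oriented and $\phi\in\Omega^k(X)$ is a calibration, a \emph{Smith immersion} (or \emph{conformal $\phi$-curve}) is a $C^1$ map with $f^*h=\lambda^2g$ and $f^*\phi=\lambda^k\mathrm{vol}_\Sigma$. Smith immersions are $k$-harmonic \cite[\S2.1]{IKM}, so they form a subset $\SmIm(\Sigma,X)\subset\cH(\Sigma,X)$. We work with the larger class throughout.

\begin{thm}[Finite jet determination]\label{thm:jet}
Let $f\in\cH(\Sigma,X)$ be nonconstant.
\begin{enumerate}[(a)]
\item For every regular point $x_0$ there is an integer $\ell\geq1$ such that $f$ is the only element of $\cH(\Sigma,X)$ with its $\ell$-jet at $x_0$.
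\item There is an integer $\ell_0=\ell_0(k,n)$ such that one can take $\ell=\ell_0$ for all $x_0$ in an open dense subset of $\Sigma$.
\end{enumerate}
\end{thm}

There is no assumption on the codimension, the curvature, or the second fundamental form. The metrics need not be analytic, and $\Sigma$ may be an arbitrarily small ball. Earlier local rigidity results, such as those of \cite{IP} and the classification of conformally flat minimal hypersurfaces \cite{dRT}, identify the maps explicitly and apply to special calibrations or low codimension.

The next result concerns critical points and growth at infinity. Set
\[
a_d=\sqrt{\frac{d(d+k-2)}{k-1}},\qquad \Lambda(t)=\max_{\overline{B_t(x_0)}}\lambda .
\]
Note that $a_1=1$, and that $1<a_d<d$ for $d\geq2$.

\begin{thm}[Bounded branching and growth]\label{thm:branch}
There is an integer $d_*=d_*(k,n)$ with the following properties.
\begin{enumerate}[(a)]
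\item Let $f\in\cH(\Sigma,X)$ be nonconstant. At every $x_0\in\Sigma$ we have $\Lambda(t)=t^{a(x_0)-1+o(1)}$ as $t\to0$, where $a(x_0)\in\{a_1,\dots,a_{d_*}\}$. If $f$ is of class $C^r$ for an integer $r>a_{d_*}$, then $f$ has no critical points.
\item Let $f\in\cH(\R^k,\R^n)$ be nonconstant and of polynomial growth, of any order. Then $\Lambda(t)=t^{a-1+o(1)}$ as $t\to\infty$, where $a\in\{a_1,\dots,a_{d_*}\}$. Moreover, $|f(x)|=O(|x|^a)$ as $|x|\to\infty$, and
\[
\sum_{x\ \mathrm{critical}}(a(x)-1)^{k-1}\leq(a-1)^{k-1}.
\]
In particular, the number of critical points of $f$ is bounded in terms of $k$ and $n$.
\end{enumerate}
\end{thm}

For constant-coefficient calibrations on $\R^n$, Ikonen \cite{Iko26} proved that critical points are isolated and that blow-ups are homogeneous, which yields the exponents $a_d$. He also proved that entire Lipschitz conformal curves are affine \cite{Iko25}. Iliashenko \cite{Ili} proved for general metrics that critical points are isolated and that nonconstant $C^\infty$ maps have none. The main new assertion in Theorem \ref{thm:branch} is the upper bound on $d$.

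Both theorems rest on a result about spheres. An \emph{eigenmap of degree $d$} from $S^{k-1}$ to $S^{N-1}$ is a map $F\colon\R^k\to\R^N$ whose components are homogeneous harmonic polynomials of degree $d$, and which satisfies $|F(x)|^2=|x|^{2d}$.

\begin{thm}[Degree bound for eigenmaps]\label{thm:degree}
For all $k\geq3$ and $N\geq1$ there is an integer $d_0(k,N)\geq0$ such that every eigenmap $S^{k-1}\to S^{N-1}$ has degree at most $d_0(k,N)$.
\end{thm}

An isometric minimal immersion of a round $(k-1)$-sphere into a unit sphere is given by an eigenmap, whose degree $d$ determines the radius $a_d$ of the domain \cite{dCW}. Hence only finitely many radii occur for each target. The problem of bounding the dimension of the target from below goes back to do Carmo--Wallach \cite{dCW}; see also Moore \cite{Moore} and Toth \cite{Toth}. For $k=3$, Calabi \cite{Cal} proved that $N\geq2d+1$. For $k\geq4$, we know of no earlier general lower bound that tends to infinity with $d$.

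Finally, we return to the spaces of maps studied in \cite{IKM}. There, $X$ is called \emph{$\phi$-taut} if $\SmIm(B^k,X)$ is a normal family. For compact $X$, this holds whenever $X$ is $\phi$-hyperbolic \cite{IPim}.

\begin{thm}[Finite-dimensional Montel theorem]\label{thm:montel}
Let $D=n\binom{k+\ell_0}{k}$.
\begin{enumerate}[(a)]
\item In the compact-open topology, $\cH(\Sigma,X)$ has covering dimension at most $D$.
\item If $X$ is compact and $\phi$-taut, then $\SmIm(B^k,X)$ is homeomorphic to a compact subset of $\R^{2D+1}$.
\item Let $X$ be $\phi$-taut, let $f\in\SmIm(B^k,X)$, and let $x_0$ and $\ell$ be as in Theorem \ref{thm:jet}(a). If the $\ell$-jets at $x_0$ of $f_j\in\SmIm(B^k,X)$ converge to that of $f$, then $f_j\to f$ in $C^1_{\mathrm{loc}}(B^k)$.
\end{enumerate}
\end{thm}

\begin{rmk}
All four theorems fail for $k=2$. The order in Theorem \ref{thm:jet}(a) also cannot be bounded in terms of $k$ and $n$ at every regular point. Indeed, the two maps $(z,y)\mapsto(z,\pm z^m,y)$ from $\C\times\R^{k-2}$ to $\C^2\times\R^{k-2}$ induce the same metric $g$. They are Smith immersions for $g$ and $\omega\wedge dy_1\wedge\dots\wedge dy_{k-2}$, and they have the same $(m-1)$-jet along $z=0$.

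The constants $d_0$, $d_*$, and $\ell_0$ come from Noetherianity and compactness arguments. The proofs give no explicit values for them.
\end{rmk}

\subsection{Organization, notation, and conventions}

Section \ref{sec:prelim} collects the known results that we use. We prove Theorem \ref{thm:degree} in \S\ref{sec:eigen}, Theorem \ref{thm:branch} in \S\ref{sec:branch}, Theorem \ref{thm:jet} in \S\ref{sec:jet}, and Theorem \ref{thm:montel} in \S\ref{sec:montel}.

\medskip
\noindent\textbf{Notation and conventions:}
\begin{itemize}
\item Manifolds are smooth, connected, second countable, and without boundary.
\item A dot denotes the euclidean inner product or its complex bilinear extension.
\item For a map $Z$ on $\R^k$, we write $\nabla^sZ$ for the tuple of all $\partial_{i_1}\cdots\partial_{i_s}Z$. The trace-free part of a symmetric tensor $S$ is $S^\circ$.
\item The symbol $O_j$ denotes a formal power series with no terms of degree less than $j$.
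\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Weakly conformal $k$-harmonic maps}

The following facts are standard consequences of the interior estimates for $k$-Laplace systems \cite{Uhl,Tol} and of Schauder theory. See also \cite[\S4]{CKM} and \cite[\S3]{Ili}.

\begin{prop}[Regularity and compactness]\label{prop:reg}
${}$
\begin{enumerate}[(a)]
\item Every $f\in\cH(\Sigma,X)$ is locally $C^{1,\beta}$ for some $\beta>0$. On its regular set, $f$ is a smooth minimal immersion.
\item Let $f_j$ be weakly conformal and $k$-harmonic for metrics $g_j$ and $h_j$ that converge smoothly on compact sets. Suppose that on each compact set the $f_j$ are uniformly Lipschitz and take values in a fixed compact set. Then a subsequence converges in $C^1_{\mathrm{loc}}$ to a weakly conformal $k$-harmonic map, and the convergence is smooth on the regular set of the limit.
\end{enumerate}
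\end{prop}

\begin{thm}[Unique continuation {\cite[Theorem C]{Ili}}]\label{thm:uc}
Two elements of $\cH(\Sigma,X)$ that agree on a nonempty open set are equal.
\end{thm}

In particular, the regular set of a nonconstant map is dense.

\begin{lem}\label{lem:suc}
If $f,\tilde f\in\cH(\Sigma,X)$ have the same Taylor series at a regular point $x_0$, then $f=\tilde f$.
\end{lem}

\begin{proof}
Near $x_0$, the two images are minimal graphs over the same coordinate plane. The minimal graph system has scalar principal part, so the difference $v$ of the graphing functions satisfies $|\gamma^{ij}\partial_i\partial_jv|\leq C(|v|+|\nabla v|)$, with $\gamma^{ij}$ smooth and positive definite. Since $v$ vanishes to infinite order, it vanishes near the point by Aronszajn's theorem \cite{Aro}. Thus $f^{-1}\circ\tilde f$ is a local conformal transformation of $\Sigma$ with the $2$-jet of the identity at $x_0$. Since $k\geq3$, it is the identity \cite[Chapter IV]{Kob}. Now apply Theorem \ref{thm:uc}.
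\end{proof}

\subsection{Differential polynomials}

Fix finitely many commuting derivations. Let $\Q\{u_1,\dots,u_N\}$ be the polynomial ring in the unknowns $u_i$ and all of their formal derivatives.

\begin{thm}[Ritt--Raudenbush {\cite[Chapter III, \S4]{Kol}}]\label{thm:RR}
Every ascending chain of radical differential ideals in $\Q\{u_1,\dots,u_N\}$ is stationary. Consequently, for each sequence $B_0,B_1,\dots$ in this ring there is a $j_0$ such that every common zero of $B_0,\dots,B_{j_0}$, in any differential field of characteristic zero, is a zero of every $B_j$.
\end{thm}

\section{Eigenmaps between spheres}\label{sec:eigen}

\subsection{The degree bound}

We expand an eigenmap around the complex null cone. As in the ambient construction of Graham--Jenne--Mason--Sparling \cite{GJMS}, harmonicity determines the coefficients recursively from the leading one, up to a resonant order. For $k\geq3$, the resonance lies beyond order $d$.

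\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $F$ be an eigenmap of degree $d$, extended to $\C^k$. Put $z=x_1+ix_2$, $w=x_1-ix_2$, $y=(x_3,\dots,x_k)$, and $Q=x\cdot x=zw+y\cdot y$. Substituting $w=(Q-y\cdot y)/z$ gives a unique expansion
\[
F=\sum_{j=0}^dQ^jP_j(z,y),
\]
where $P_j$ is Laurent in $z$, polynomial in $y$, and homogeneous of degree $d-2j$. Since $\Delta=4\partial_z\partial_w+\Delta_y$ and $P_j$ is independent of $w$, Euler's identity gives
\[
\Delta(Q^jP_j)=Q^j\Delta_yP_j+2j(2d+k-2-2j)\,Q^{j-1}P_j .
\]
Hence $\Delta F=0$ implies $2j(2d+k-2-2j)P_j=-\Delta_yP_{j-1}$ for $1\leq j\leq d$. Define
\[
c_j(T)=\prod_{i=1}^j2i(2T+k-2-2i)\in\Q[T],\qquad c_0=1 .
\]
Because $k\geq3$, we have $c_j(d)\neq0$ for $j\leq d$. With $G(y)=P_0(1,y)$, it follows that
\begin{equation}\label{eq:rec}
P_j(1,y)=\frac{(-1)^j}{c_j(d)}\,\Delta_y^jG,\qquad 0\leq j\leq d .
\end{equation}

Now consider the ring $\Q\{T,u_1,\dots,u_N\}$ with the $k-2$ derivations $\partial/\partial y_i$, and set
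\[
B_j(T,u)=\sum_{i=0}^j\frac{c_j(T)}{c_i(T)}\,\frac{c_j(T)}{c_{j-i}(T)}\;\Delta_y^iu\cdot\Delta_y^{j-i}u,\qquad j\geq0 .
\]
The quotients are polynomials in $T$, and the sequence $(B_j)$ depends only on $k$ and $N$. Let $d_0(k,N)$ be the integer that Theorem \ref{thm:RR} provides for this sequence.

Comparing powers of $Q$ in $F\cdot F=Q^d$ and using \eqref{eq:rec}, we obtain
\[
B_0(d,G)=\dots=B_{d-1}(d,G)=0,\qquad B_d(d,G)=(-1)^dc_d(d)^2\neq0
\]
in the differential field $\C(y)$. Therefore $d\leq d_0(k,N)$.
\end{proof}

\subsection{An infinitesimal source of eigenmaps}

The next lemma shows how eigenmaps arise at regular points. Its hypothesis says that the graph of $Z$ is conformally flat to leading order.

\begin{lem}\label{lem:inf}
Let $Z\colon\R^k\to\R^N$ be a nonzero harmonic polynomial map, homogeneous of degree $d\geq2$. Suppose that
\begin{equation}\label{eq:trivial}
\partial_iZ\cdot\partial_jZ=\partial_iY_j+\partial_jY_i+\mu\,\delta_{ij}
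\end{equation}
for polynomials $Y_i$ and $\mu$. Then a constant multiple of $\nabla^2Z$ is an eigenmap of degree $d-2$.
\end{lem}

\begin{proof}
Put $p=d-1$ and $\rho=|\nabla Z|^2$. We may assume that $\mu$ is homogeneous of degree $2p$. Consider the following multiple of the linearized Ricci operator:
\[
S_{ij}\longmapsto\Delta S_{ij}+\partial_i\partial_j\tr S-\partial_i(\Div S)_j-\partial_j(\Div S)_i .
\]
It annihilates $\partial_iY_j+\partial_jY_i$. Since $Z$ is harmonic, the tensor $S_{ij}=\partial_iZ\cdot\partial_jZ$ satisfies $\Div S=\frac12d\tr S$, so it is sent to $\Delta S$. Applying the operator to \eqref{eq:trivial} gives
\[
2\,\partial_i\nabla Z\cdot\partial_j\nabla Z=(\Delta\mu)\,\delta_{ij}+(k-2)\,\partial_i\partial_j\mu .
\]
Taking the trace, and separately contracting with $x_j$, we find
\[
\Delta\rho=(2k-2)\Delta\mu,\qquad p\,\partial_i\rho=x_i\Delta\mu+(k-2)(2p-1)\,\partial_i\mu .
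\]
By the second identity, $p\rho-(k-2)(2p-1)\mu$ is a radial function. By the first, its Laplacian is $\frac{2p+k-2}{2k-2}\Delta\rho$. Hence $\Delta\rho=2|\nabla^2Z|^2$ is radial. It is homogeneous and not identically zero, so it is a positive multiple of $|x|^{2(d-2)}$.
\end{proof}

\section{Branching and growth}\label{sec:branch}

\subsection{A three-spheres inequality}

Let $f\in\cH(\Sigma,X)$ be nonconstant. On the regular set, put $w=\log\lambda$ and $\gamma=\lambda^2g$. Let $e$ be a $g$-unit vector such that $\nabla w$ is a multiple of $e$. The conformal change formula gives
\[
\Ric_\gamma(e,e)=\Ric_g(e,e)-(k-2)\nabla^2w(e,e)-\Delta w .
\]
Since $f$ is minimal, the Gauss equation gives $\Ric_\gamma\leq C\gamma$ at the regular points of any compact subset of $\Sigma$. At these points, therefore,
\begin{equation}\label{eq:sub}
(k-2)\nabla^2w(e,e)+\Delta w\geq-C_0 .
\end{equation}
If $g$ and $h$ are flat, we may take $C_0=0$, and then $\Delta_kw:=\Div(|\nabla w|^{k-2}\nabla w)\geq0$. This link between Ricci curvature and the $k$-Laplacian appears in Ma--Qing \cite{MQ}, and was applied to the present maps in \cite{Ili}.

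\begin{lem}\label{lem:three}
Fix $x_0\in\Sigma$.
\begin{enumerate}[(a)]
\item There is a $\nu\in[0,\infty)$ such that, as $t\to0$, we have $\Lambda(t)=t^{\nu+o(1)}$ and $\Lambda(Rt)/\Lambda(t)\to R^\nu$ for every $R>0$.
\item If $f\in\cH(\R^k,\R^n)$, then $\log\Lambda(t)$ is a convex function of $\log t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r=\mathrm{dist}(x_0,\cdot)$ and $M(t)=\max_{r\leq t}(w+r)$, where $w=-\infty$ at critical points. The function $M$ is nondecreasing, and it is finite because the regular set is dense. We claim that for small $t$ it is a convex function of $\sigma(t)=\log t-t$.

Given small $t_1<t_2$, choose $\alpha\geq0$ and $\beta$ so that $\alpha\sigma+\beta=M$ at $t_1$ and $t_2$. Put $b(r)=\alpha\sigma(r)+\beta-r$. It suffices to show that $w\leq b$ on the annulus $t_1\leq r\leq t_2$. Otherwise, $w-b$ has an interior maximum at a regular point, where $\nabla w=b'\nabla r$ and $\nabla^2w\leq\nabla^2b$. We have $\Delta r=(k-1)/r+O(r)$ and $b''+b'/r=-(\alpha+1)/r$. So \eqref{eq:sub}, with $e=\nabla r$, gives
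\[
-C_0\leq(k-1)b''+b'\Delta r\leq-(\alpha+1)\Big(\frac{k-1}{r}-C\Big).
\]
This is impossible once $t_2$ is small, independently of $\alpha$, and the claim follows.

The slope of $M$ with respect to $\sigma$ thus tends to a limit $\nu\in[0,\infty)$ as $t\to0$. Since $|M(t)-\log\Lambda(t)|\leq t$, this proves (a).

(b) Repeat the argument with $M(t)=\max_{r\leq t}(w+\varepsilon r)$ and $b=\alpha\log r+\beta-\varepsilon r$. Now $C_0=0$, and $(k-1)b''+b'\Delta r=-(k-1)\varepsilon/r<0$ for all $r$. Then let $\varepsilon\to0$.
\end{proof}

\subsection{Homogeneous limits}

\begin{lem}\label{lem:cone}
Let $F\in\cH(\R^k,\R^n)$ with $F(0)=0$. Suppose that $\max_{|x|\leq R}\lambda=R^\nu$ for all $R>0$, where $\nu>0$. Then $\lambda=|x|^\nu$ and $\nu+1=a_d$ for some $d\geq2$. Moreover, $F(x)=a_d^{-1}|x|^{a_d}P(x/|x|)$ for an eigenmap $P\colon S^{k-1}\to S^{n-1}$ of degree $d$.
\end{lem}

\begin{proof}
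The function $v=w-\nu\log|x|$ is nonpositive and vanishes somewhere on the unit sphere. At any zero of $v$ we have $\nabla w=\nu x/|x|^2\neq0$. Since $\Delta_kw\geq0=\Delta_k(\nu\log|x|)$, near such a point $v$ is a subsolution of a linear uniformly elliptic equation $\Div(A\nabla v)=0$. By the strong maximum principle, the zero set of $v$ is open. It is also closed in $\R^k\setminus\{0\}$, so $\lambda=|x|^\nu$.

Put $a=\nu+1$. Then $|F|\leq|x|^a/a$, and $\Div(|x|^{(k-2)\nu}\nabla F)=0$ away from the origin. Expand $F$ in spherical harmonics. The coefficients in degree $d$ are combinations of the two powers $|x|^\theta$ with
\[
\theta\big(\theta+(k-2)a\big)=d(d+k-2).
\]
The bound on $|F|$ holds both near $0$ and near $\infty$, so only $\theta=a$ can occur. This happens for a single $d$, the one with $a=a_d$. Thus $F=a^{-1}|x|^aP(x/|x|)$, where $P$ is harmonic and homogeneous of degree $d$. Finally, the radial derivative of $F$ has length $\lambda$, so $|P|=1$ on the unit sphere.
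\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
Set $d_*=d_0(k,n)$.

(a) Let $\nu$ be as in Lemma \ref{lem:three}(a), and set $a(x_0)=\nu+1$. At a regular point, $a(x_0)=1=a_1$. At a critical point, $\nu>0$ because $f$ is $C^{1,\beta}$. In normal coordinates at $x_0$ and $f(x_0)$, consider
\begin{equation}\label{eq:rescale}
f_t(x)=\frac{f(tx)}{t\Lambda(t)} .
\end{equation}
These maps are weakly conformal and $k$-harmonic for rescaled metrics that converge to the flat ones, and their conformal factors are $\lambda(tx)/\Lambda(t)$. By Proposition \ref{prop:reg}(b) and Lemma \ref{lem:three}(a), every sequence $t\to0$ has a subsequence along which $f_t$ converges to a map $F$ as in Lemma \ref{lem:cone}. Hence $a(x_0)=a_d$, and $2\leq d\leq d_*$ by Theorem \ref{thm:degree}.

Suppose now that $f$ is $C^r$ with $r>a_{d_*}$, and that $x_0$ is critical. The Taylor polynomial of $f$ of degree $r$ is nonconstant, since otherwise $\Lambda(t)=o(t^{r-1})$. So $F$ is a homogeneous polynomial, of degree $a_d<d$. Its restriction to the sphere is then orthogonal to the spherical harmonics of degree $d$, which is a contradiction.

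(b) A $k$-harmonic map satisfies $\|df_x\|\leq C_k\sup_{B_1(x)}|f|$ by \cite[\S3.2]{IKM}, so $\Lambda$ has polynomial growth. By Lemma \ref{lem:three}(b), the slope of $\log\Lambda$ with respect to $\log t$ increases to a finite limit $\nu$ as $t\to\infty$, and $\nu$ does not depend on the center. Put $a=\nu+1$. Then $\Lambda(t)=t^{\nu+o(1)}$, and $\Lambda(t)\leq\Lambda(1)t^\nu$ for $t\geq1$, so $|f|=O(|x|^a)$.

If $\nu=0$, then $\Lambda$ is constant for every center, so $\lambda$ is constant and we are done. If $\nu>0$, normalize so that $f(0)=0$ and let $t\to\infty$ in \eqref{eq:rescale}. Lemma \ref{lem:cone} and Theorem \ref{thm:degree} give $a=a_d$ with $d\leq d_*$.

All of the limits above, at critical points and at infinity, are regular away from the origin. Hence the critical points of $f$ are isolated and lie in a bounded set, so they are finite in number. The rescalings also converge smoothly near the unit sphere. The flux of $|\nabla w|^{k-2}\nabla w$ through a sphere is scale-invariant. It therefore tends to $|S^{k-1}|(a(x)-1)^{k-1}$ on small spheres around a critical point $x$, and to $|S^{k-1}|(a-1)^{k-1}$ on large spheres. The stated inequality follows from $\Delta_kw\geq0$ and the divergence theorem. Each term of the sum is at least $(a_2-1)^{k-1}$, which bounds the number of terms.
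\end{proof}

\section{Finite jet determination}\label{sec:jet}

Fix coordinate charts on $\Sigma$ and $X$, and let $\tau$ denote the tension field. On the regular set, the equations defining $\cH(\Sigma,X)$ are
\[
\sE[f]:=|df|^2\,\tau(f)+\tfrac{k-2}{2}\,df(\nabla|df|^2)=0,\qquad \sT[f]:=f^*h-\tfrac1k|df|^2g=0 .
\]
The expression $\sE$ is affine in the second derivatives of $f$, and $\sT$ has order one. For a differential expression $\Psi$, define its variations along $f$ by
\[
\Psi[f+tU]=\Psi[f]+t\,\Psi'U+\tfrac{t^2}{2}\,\Psi''(U,U)+\cdots .
\]
They act on formal power series through the Taylor series of their coefficients.

The plan is as follows. If $f$ and $f+U$ are both solutions, a linear relation between $\sT'$ and $\sE'$ eliminates the terms linear in $U$. The leading quadratic term that remains produces an eigenmap.

\subsection{Eliminating the linear terms}

Let $q(\xi)=g^{ij}\xi_i\xi_j$, and let $\Pi(\xi)$ be the endomorphism $v\mapsto h(df\,\xi^\sharp,v)\,df\,\xi^\sharp$. Conformality gives $\Pi^2=\lambda^2q\,\Pi$. The principal symbol of $\sE'$ is $\sigma=k\lambda^2q\,\mathrm{Id}+(k-2)\Pi$, and a direct multiplication shows that
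\begin{equation}\label{eq:adj}
\sigma\sigma^*=\sigma^*\sigma=q^2\,\mathrm{Id},\qquad\text{where }\ \sigma^*=\frac{(2k-2)\lambda^2q\,\mathrm{Id}-(k-2)\Pi}{k(2k-2)\lambda^4}.
\end{equation}
The next lemma uses the standard comparison of good filtrations on a module over a ring of differential operators.

\begin{lem}\label{lem:elim}
Let $R\supset\Q$ be a Noetherian integral domain with commuting derivations $\partial_1,\dots,\partial_k$, and let $\cD=R[\partial_1,\dots,\partial_k]$ be the ring of formal differential operators. Let $q\in R[\xi]$ be a nonzero quadratic form. Let $P\in\cD^{n\times n}$ have order two, and suppose that its principal symbol $\sigma$ satisfies $\sigma\sigma^*=\sigma^*\sigma=q^2\,\mathrm{Id}$ for a matrix $\sigma^*$ of quadratic forms. Let $T\in\cD^{1\times n}$ have order at most one.

Then for all large $s$ there are $C\in\cD$ with principal symbol $q^s$, and $B\in\cD^{1\times n}$ of order at most $2s-1$, such that $CT=BP$. There is an integer $s_0=s_0(k,n)$ such that $s=s_0$ works whenever $R$ is a field.
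\end{lem}

\begin{proof}
Let $M=\cD^{1\times n}/\cD^{1\times n}P$, and let $M_j$ be the image of the operators of order at most $j$. The graded module $\mathrm{gr}\,M$ is finitely generated over $R[\xi]$ and is annihilated by $q^2$. So if $L\in\cD$ has principal symbol $q$, then $L^2M_j\subset M_{j+3}$.

Let $\bar T\in M$ be the class of $T$, and give $M'=\cD\bar T$ the filtration $M'\cap M_j$. Since $R[\xi]$ is Noetherian, the submodule $\mathrm{gr}\,M'\subset\mathrm{gr}\,M$ is generated by the leading terms of finitely many elements $A_i\bar T$. Let $c\geq0$ bound the orders of the $A_i$. By induction on $j$, every element of $M'\cap M_j$ has the form $A\bar T$ with $\ord A\leq j+c$.

Take $p=c+2$. Since $L^{2p}\bar T\in M'\cap M_{3p+1}$, we have $L^{2p}\bar T=A\bar T$ with $\ord A\leq3p+1+c<4p$. Thus $C=L^{2p}-A$ has principal symbol $q^s$ with $s=2p$, and $CT=BP$ for some $B$. Right multiplication by $\sigma$ is injective, so $\ord B+2=\ord(BP)\leq2s+1$ if $B\neq0$. Multiplying on the left by $L$ increases $s$ by one.

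Suppose that no $s_0$ exists. Then for each $j$ there are data over a field $R_j$ for which the conclusion fails with $s=j$, and hence with every $s\leq j$. A nonprincipal ultraproduct of the $R_j$ is a differential field carrying data of the same kind, so the conclusion holds there for some $s$. For fixed $s$, the conclusion is the solvability of finitely many differential equations for the coefficients of $C$ and $B$. By \L o\'s's theorem it holds over infinitely many $R_j$, which is a contradiction.
\end{proof}

\begin{defn}
A regular point $x_0$ of $f$ has \emph{index at most $s$} if there are matrices $C$ and $B$ of differential operators, with coefficients in the formal power series at $x_0$, such that
\begin{equation}\label{eq:index}
C\,\sT'=B\,\sE',\qquad C\text{ has principal symbol }q^s\,\mathrm{Id},\qquad \ord B\leq2s-1 .
\end{equation}
\end{defn}

To use the uniform part of Lemma \ref{lem:elim}, we need a field of coefficients. Let $u^a_\alpha$ be the jet coordinates. Let $\cA$ be the $\Q$-algebra of functions on the jet space generated by the $u^a_\alpha$ and by all partial derivatives of $g_{ij}(x)$, $g^{ij}(x)$, $h_{ab}(u)$, and $h^{ab}(u)$. It is countable, contains the components of $\sE$ and $\sT$, and is stable under total derivatives and under each $\partial/\partial u^a_\alpha$.

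\begin{defn}
A regular point $x_0$ is \emph{generic} for $f$ if every function $\Psi[f]$, with $\Psi\in\cA$, that vanishes at $x_0$ vanishes on a neighborhood of $x_0$.
\end{defn}

The non-generic regular points lie in the boundaries of countably many closed sets. So the generic points are dense, by Baire's theorem. At a generic point, every nonzero germ $\Psi[f]$ is invertible. The quotients of these germs therefore form a differential field $K$ of germs of smooth functions, and evaluation at $x_0$ is injective on $K$.

\begin{prop}\label{prop:index}
Every regular point has finite index. Every generic point has a neighborhood on which the index is at most $s_0(k,n)$.
\end{prop}

\begin{proof}
By \eqref{eq:adj}, Lemma \ref{lem:elim} applies with $P=\sE'$ and with $T$ any component of $\sT'$. For the first claim, take $R$ to be the ring of formal power series at $x_0$. For the second, take $R=K$. Then \eqref{eq:index} is an identity between operators with smooth coefficients near $x_0$, and we may take its Taylor series at any nearby point.
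\end{proof}

\subsection{The second-order obstruction}

Set $m(s)=s+3+d_0(k,nk^{s+2})$.

\begin{prop}\label{prop:obstruction}
Let $x_0=0$ be a regular point of index at most $s$, and let $m\geq m(s)$. Suppose that $U,W\in\R[[x]]^n$ satisfy $U=O_m$ and
\begin{align}
\sE'U&=O_{m-1},&\sT'U&=O_m,\label{eq:first}\\
\sE'W&=O_{2m-3},&\sT'W+\sT''(U,U)&=O_{2m-1}.\label{eq:second}
\end{align}
Then $U=O_{m+1}$.
\end{prop}

\begin{proof}
The hypotheses are preserved by linear changes of coordinates and by multiplying $h$ by a constant. So we may assume that $g$ and $h$ are euclidean at the base points and that $df_0$ is the inclusion $\R^k\subset\R^n$. Write $Y^\top$ for the $\R^k$-component of $Y$. The top-order parts of $\sE'$ and $\sT'$, frozen at $0$, are
\[
\sE_0Y=k\Delta Y+(k-2)\nabla\Div Y^\top,\qquad \sT_0Y=(\partial_iY_j+\partial_jY_i)^\circ\quad(1\leq i,j\leq k).
\]

Let $V$ be the degree $m$ part of $U$, and suppose that $V\neq0$. By \eqref{eq:first}, $\sT_0V=0$ and $\sE_0V=0$. The first equation says that $V^\top$ is a conformal Killing field on $\R^k$. Since $k\geq3$, such fields have degree at most two, so $V^\top=0$. The second equation then says that $V$ is harmonic.

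Let $S$ be the degree $2m-3$ part of $\sE'W$. By \eqref{eq:second},
\[
\sT'W=-2(\partial_iV\cdot\partial_jV)^\circ+O_{2m-1}.
\]
Let $B_0$ be the part of $B$ of order $2s-1$, frozen at $0$. Applying \eqref{eq:index} to $W$ and comparing the terms of degree $2m-2-2s$ gives
\[
-2\Delta^s(\partial_iV\cdot\partial_jV)^\circ=B_0S .
\]
Comparing the top-order parts of \eqref{eq:index} at $0$ gives $\Delta^s\sT_0=B_0\sE_0$. The operator $\Delta^2$ is surjective on polynomials, and so is $\sE_0$, by \eqref{eq:adj}. Choose a polynomial $Y$ with $\sE_0Y=S$. Then $B_0S=\sT_0(\Delta^sY)$.

Put $Z=\nabla^sV$. Since $V$ is harmonic, $\Delta^s(\partial_iV\cdot\partial_jV)=2^s\,\partial_iZ\cdot\partial_jZ$. Hence
\[
-2^{s+1}(\partial_iZ\cdot\partial_jZ)^\circ=\sT_0(\Delta^sY),
\]
which is an equation of the form \eqref{eq:trivial}. By Lemma \ref{lem:inf}, a multiple of $\nabla^{s+2}V$ is an eigenmap of degree $m-s-2$ with $nk^{s+2}$ components. Since $m\geq m(s)$, this contradicts Theorem \ref{thm:degree}.
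\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jet}]
Let $x_0$ have index at most $s$, and put $\ell=m(s)-1$. Suppose that $\tilde f\neq f$ has the same $\ell$-jet as $f$ at $x_0$. By Lemma \ref{lem:suc}, the Taylor series $U$ of $\tilde f-f$ is nonzero. Let $m\geq m(s)$ be its order. Since $\sE$ is affine in the second derivatives and $\sT$ has order one,
\[
0=\sE[f+U]=\sE'U+O_{2m-3},\qquad 0=\sT[f+U]=\sT'U+\tfrac12\sT''(U,U)+O_{3m-3},
\]
and $\sT''(U,U)=O_{2m-2}$. Thus \eqref{eq:first} and \eqref{eq:second} hold with $W=2U$. Proposition \ref{prop:obstruction} gives $U=O_{m+1}$, which is a contradiction. Both parts of the theorem now follow from Proposition \ref{prop:index}, with $\ell_0=m(s_0)-1$.
\end{proof}

\section{Spaces of Smith immersions}\label{sec:montel}

\subsection{Complete differential systems}

As with finite jet determination in CR geometry \cite{EL}, there is an accompanying differential system that expresses all derivatives of some order through lower ones. We keep the charts of \S\ref{sec:jet} and write $\ell=\ell_0$.

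\begin{prop}\label{prop:complete}
There is a countable family of smooth maps $\Phi$, depending only on the charts and the metrics, with the following property. Near each of its generic points, every solution $f$ satisfies
\begin{equation}\label{eq:complete}
\nabla^{\ell+1}f=\Phi(x,j^\ell f)
\end{equation}
for some $\Phi$ in the family.
\end{prop}

\begin{proof}
Let $x_0=0$ be generic for $f$. Let $\cA_\ell\subset\cA$ be the subalgebra obtained by omitting the generators $u^a_\alpha$ with $|\alpha|>\ell$. Let $K_\ell\subset K$ be the field generated by the germs $\Psi[f]$ with $\Psi\in\cA_\ell$. We claim that $K$ is algebraic over $K_\ell$.

Otherwise, there is a nonzero derivation $\delta\colon K\to K$ that vanishes on $K_\ell$. Set
\[
U=\sum_\alpha(\delta\,\partial^\alpha f)(0)\,\frac{x^\alpha}{\alpha!},\qquad W=\sum_\alpha(\delta^2\,\partial^\alpha f)(0)\,\frac{x^\alpha}{\alpha!}.
\]
Then $U=O_{\ell+1}$. Also $U\neq0$, because the derivatives of $f$ generate $K$ over $K_\ell$ and evaluation at $0$ is injective. Each $\Psi\in\cA$ is a polynomial over $\cA_\ell$ in the omitted generators. So the Leibniz rule gives
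\[
(\delta\,\Psi[f])(0)=(\Psi'U)(0),\qquad(\delta^2\,\Psi[f])(0)=\big(\Psi'W+\Psi''(U,U)\big)(0).
\]
Apply this to all total derivatives of the components of $\sE$ and $\sT$. Since variations commute with total derivatives, we obtain the formal identities
\[
\sE'U=0,\qquad\sT'U=0,\qquad\sE'W+\sE''(U,U)=0,\qquad\sT'W+\sT''(U,U)=0 .
\]
Let $m\geq m(s_0)$ be the order of $U$. Then $\sE''(U,U)=O_{2m-3}$, so Proposition \ref{prop:obstruction} gives $U=O_{m+1}$. This contradiction proves the claim.

Take the minimal polynomial over $K_\ell$ of each derivative of $f$ of order $\ell+1$, and clear denominators. Each such derivative is then, near $0$, a simple root of a polynomial with coefficients in $\cA_\ell$. There are countably many systems of such polynomials. By the implicit function theorem, the set of jets at which a given system has simple roots is covered by countably many graphs of smooth maps $\Phi$.
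\end{proof}

\subsection{Dimension and tautness}

We use three facts about the covering dimension of separable metrizable spaces \cite[Chapter 1]{Eng}. A countable union of closed subsets of dimension at most $D$ has dimension at most $D$. The same bound passes to subspaces and to limits of inverse sequences. A space of dimension at most $D$ embeds in $\R^{2D+1}$.

\begin{proof}[Proof of Theorem \ref{thm:montel}]
(a) Embed $X$ as a closed submanifold of a euclidean space. Let $\Omega\Subset\Sigma$ be open and connected, and fix countable atlases on $\Omega$ and $X$. For an integer $p\geq1$, let $\mathcal K_p$ be the closure in $C^0(\Omega,X)$ of the restrictions of those $f\in\cH(\Sigma,X)$ whose $C^{1,1/p}$ norm on $\overline\Omega$ is at most $p$. This is a compact subset of $\cH(\Omega,X)$. By Proposition \ref{prop:reg}(a), every restriction lies in some $\mathcal K_p$.

Choose closed rational balls $B$ and $B'$ in charts of $\Omega$ and $X$, an integer $b$, and a map $\Phi$ that is either zero or in the family of Proposition \ref{prop:complete}. Consider the $f\in\mathcal K_p$ such that $f(B)\subset B'$, $\|f\|_{C^{\ell+2}(B)}\leq b$, and \eqref{eq:complete} holds on $B$. Here we shrink the graphs in Proposition \ref{prop:complete} and use cutoffs, so that each $\Phi$ is globally defined. Let $\mathcal F\subset\mathcal K_p$ be the closure of this set of maps. The countably many compact sets $\mathcal F$ cover $\mathcal K_p$.

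Convergence in $\mathcal F$ implies convergence in $C^{\ell+1}(B)$. So \eqref{eq:complete} holds for all members of $\mathcal F$, and taking the $\ell$-jet at the center of $B$ defines a continuous map $\mathcal F\to\R^D$. Along each ray, \eqref{eq:complete} is an ordinary differential equation for $j^\ell f$. Together with Theorem \ref{thm:uc}, this shows that the map is injective. Hence $\dim\mathcal F\leq D$.

It follows that the space of restrictions to $\Omega$ has dimension at most $D$. Finally, $\cH(\Sigma,X)$ embeds in the inverse limit of these spaces along an exhaustion of $\Sigma$.

(b) A $\phi$-taut manifold is $R_\phi$-hyperbolic \cite[\S5.3]{IKM}. That is, its Kobayashi--Royden metric satisfies $K_X(v)\geq c|v|$ locally on $X$. Smith immersions from $B^k$ satisfy $K_X(df\,\xi)\leq|\xi|_{g_1}$, where $g_1$ is the Poincar\'e metric \cite[\S2.2]{IKM}. Hence a locally uniformly convergent sequence in $\SmIm(B^k,X)$ is locally uniformly Lipschitz. By Proposition \ref{prop:reg}(b), it converges in $C^1_{\mathrm{loc}}$ to a Smith immersion, and smoothly on the regular set of the limit. If $X$ is compact, it follows that $\SmIm(B^k,X)$ is compact. It embeds in $\R^{2D+1}$ by (a).

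(c) Since $f_j(x_0)$ converges, no subsequence of $(f_j)$ is compactly divergent. So every subsequence has a further subsequence that converges, as in (b), to some $\tilde f\in\SmIm(B^k,X)$. We have $d\tilde f_{x_0}=df_{x_0}\neq0$, so the convergence is smooth near $x_0$. Thus $\tilde f$ and $f$ have the same jet of the prescribed order at $x_0$, and $\tilde f=f$ by Theorem \ref{thm:jet}.
\end{proof}

\end{document}
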